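# Perfect Transmission Characterises Super Periodic Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasan and Mandal expressed the reflection amplitude of a super periodic potential (SPP) of any order through a product of Chebyshev polynomials. We prove a converse. Their formula forces every reflection zero created by interference between the unit cells to lie at a real energy, and we show that this property characterises super periodicity. For an integrable cell with non-zero integral, a chain of identical cells has the property at all strengths if and only if it is an SPP. For generic spacings one strength suffices, and any cell, including a delta potential, is allowed. An SPP whose end cells are a distance $L$ apart has $LK/\pi+O(1)$ interference resonances below wave number $K$, which is the largest possible number. Every other generic chain loses a positive fraction of them. We also count the resonances of an SPP exactly, and show that every transmission peak of a Cantor or Smith–Volterra–Cantor barrier reaches unity.

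## I. Introduction

A row of identical barriers can be completely transparent at energies where each barrier alone is almost opaque. For equal spacings this is the finite counterpart of the band structure of Kronig and Penney [1], and $N$ cells give $N-1$ energies of perfect transmission in each band [2, 3]. Hasan and Mandal [4] repeated the periodic construction $n$ times, each time taking the previous array as the new cell. For the resulting super periodic potential (SPP) they obtained

$$
T=\Big[1+|m_{12}|^2\prod_{p=1}^n U_{N_p-1}(\xi_p)^2\Big]^{-1}. \tag{1}
$$

They described the resonance bands of order two and recognised Cantor potentials as SPPs. The formula has since been applied to Smith–Volterra–Cantor and polyadic potentials [5, 6], Cantor Dirac combs [7] and graphene [8]. In optics, the splitting of peaks in Cantor multilayers was studied in [9], and perfect transmission in aperiodic multilayers in [10, 11]. Reflection zeros have also been treated as eigenvalues of a non-Hermitian problem [12–14]. They are complex in general, even for mirror symmetric systems, and only the real ones give perfect transmission.

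However, the work on SPPs goes from a given arrangement to its transmission. We know of no result that identifies all arrangements of identical cells whose reflection zeros are real, or that decides whether a product such as (1) can hold for any other arrangement.

Our aim is to answer these questions. We first combine (1) with Floquet theory to show that all interference zeros of an SPP are real, and we count them (Theorem 1). The main result is the converse (Theorem 2), which makes no assumption on the positions of the cells. A quantitative version for a fixed cell follows (Theorem 3). Among chains with generic spacings, SPPs are exactly those with the greatest density of resonances, and exactly those with the least geometric mean resistance relative to one cell.

The proof lifts an exponential sum to a polynomial on a torus, as in the theory of real-rooted exponential sums [15]. It then uses Kronecker's theorem in several variables [16] and de Bruijn's description of number systems [17]. The extra variable that makes these tools decisive is the phase which a fast particle acquires in crossing one cell.

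Section II sets up scattering from an arbitrary chain. Section III treats the SPP and proves the converse. Section IV concerns a fixed cell, Section V gives special cases, and Section VI discusses the results.

## II. General theory: scattering from a chain of identical cells

We take $\hbar^2/2m=1$ and $E=k^2$. The unit cell $V\neq0$ is real and supported in $[0,d]$, with $d\ge0$. It is an integrable function plus finitely many delta functions. A chain is the potential $\sum_{j=0}^{N-1}V(x-x_j)$, where $N\ge2$ and

$$
0=x_0<x_1<\dots<x_{N-1}=L,\qquad \ell_j=x_j-x_{j-1}\ge d,\qquad \ell=\min_j\ell_j .
$$

Suppose $N=N_1\cdots N_n$ with all $N_p\ge2$, and put $Q_0=1$, $Q_p=N_1\cdots N_p$. The chain is an SPP if, for some such factorisation and some distances $s_p$,

$$
x_j=\sum_{p=1}^n j_ps_p\quad\text{whenever}\quad j=\sum_{p=1}^n j_pQ_{p-1},\quad 0\le j_p<N_p. \tag{2}
$$

This is the definition of [4]. The block $V_p$ consists of $N_p$ copies of $V_{p-1}$ at distance $s_p$, with $V_0=V$. These copies do not overlap because $\ell_{Q_{p-1}}\ge d$.

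### A. The structure factor

Write $\psi=Ae^{ikx}+Be^{-ikx}$ and $\psi'=ik(Ae^{ikx}-Be^{-ikx})$. The Schrödinger equation for one cell becomes

$$
A'=-\frac{iV}{2k}\big(A+Be^{-2ikx}\big),\qquad B'=\frac{iV}{2k}\big(Ae^{2ikx}+B\big). \tag{3}
$$

The transfer matrix $M=(m_{ab})$ maps the amplitudes on the right of the cell to those on the left. It is unimodular and analytic for $k\neq0$. For real $k$ we have $m_{11}=m_{22}^*$ and $m_{12}=m_{21}^*$ [3].

Moving the cell to $x_j$ multiplies $m_{21}$ by $e^{2ikx_j}$ and $m_{12}$ by $e^{-2ikx_j}$. The transfer matrix $\mathcal M$ of the chain is the ordered product of the shifted matrices. Expanding the product gives $\mathcal M_{21}=m_{21}\Phi$, with

$$
\Phi(k)=\sum_{q\ge0}(m_{12}m_{21})^q\sum_{j_0<\dots<j_{2q}} m_{22}^{\alpha}\,m_{11}^{\beta}\;e^{2ik(x_{j_0}-x_{j_1}+\dots+x_{j_{2q}})}. \tag{4}
$$

Here $\alpha$ counts the unselected cells that have an even number of selected cells on their left, and $\beta$ counts the other unselected cells. For $k>0$,

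$$
T=\frac{1}{1+|m_{12}|^2|\Phi|^2}. \tag{5}
$$

Thus $\Phi$ is the structure factor with all multiple scattering included. The resistance $(1-T)/T$ of the chain is $|\Phi|^2$ times that of one cell. We call the zeros of $\Phi$ *interference zeros*, and those with $k>0$ *interference resonances*. Zeros are always counted with multiplicity.

Reversing the order of the spacings exchanges $\alpha$ and $\beta$ in (4) and replaces each alternating sum $X$ by $L-X$. The reversed chain therefore has the structure factor

$$
\Phi^{\rm rev}(k)=e^{2ikL}\,\Phi(k^*)^*. \tag{6}
$$

### B. Two high energy limits

Define

$$
F(u,k)=\sum_{j=0}^{N-1}u^je^{2ikx_j}.
$$

For a fixed cell, (3) gives $M=I+O(1/|k|)$ in every horizontal strip. Hence, in every such strip,

$$
\Phi(k)=F(1,k)+O(1/|k|),\qquad |k|\to\infty. \tag{7}
$$

In the second limit the strength grows with $k$. Let $V$ be integrable and take the cell $vV$, with $v$ real. Put $k=t+\kappa$, and let $t\to+\infty$ while $v/t$ and the complex number $\kappa$ stay bounded. Set

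$$
\eta=\frac{v}{2k},\qquad w(x)=\int_0^xV,\qquad \varphi=\frac{v}{2t}\int_0^dV .
$$

By (3), the functions $\tilde A=e^{i\eta w}A$ and $\tilde B=e^{-i\eta w}B$ satisfy

$$
\tilde A'=q_-\tilde B,\qquad \tilde B'=q_+\tilde A,\qquad q_\pm=\pm i\eta Ve^{\pm2i(kx-\eta w)}.
$$

The $L^1$ norms of $q_\pm$ are bounded. For bounded data at $x=d$, Gronwall's inequality therefore bounds $\tilde A$, $\tilde B$ and their total variations.

The primitives $J_\pm(x)=\int_0^xq_\pm$ are Fourier transforms, at frequency $\pm2t$, of functions in a fixed compact subset of $L^1$. They tend to zero uniformly by the Riemann–Lebesgue lemma. Integration by parts gives

$$
\tilde A(d)-\tilde A(0)=J_-(d)\tilde B(d)-\int_0^dJ_-\tilde B'\to0,
$$

and likewise for $\tilde B$. Consequently $M=\mathrm{diag}(e^{i\varphi},e^{-i\varphi})+o(1)$. Inserting this in (4), we obtain

$$
\Phi(t+\kappa)=e^{i(N-1)\varphi}\,F\big(e^{-2i\varphi},\,t+\kappa\big)+o(1), \tag{8}
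$$

uniformly for bounded $v/t$ and $\kappa$.

## III. Reflection zeros and super periodicity

### A. Zeros of a super periodic potential

We begin by recalling the product formula of [3, 4]. For $N$ cells at distance $s$ we have $\mathcal M=(MD)^ND^{-N}$, with $D=\mathrm{diag}(e^{-iks},e^{iks})$. The Cayley–Hamilton theorem gives

$$
\mathcal M_{21}=m_{21}e^{ik(N-1)s}U_{N-1}(\xi),\qquad \xi=\tfrac12\operatorname{tr}MD,
$$

where $U_{N-1}$ is the Chebyshev polynomial of the second kind. This is an identity for every unimodular $M$. Applying it at each level and factorising the polynomials, we find

$$
\Phi=e^{ikL}\prod_{p=1}^nU_{N_p-1}(\xi_p)=e^{ikL}\prod_{p=1}^n\prod_{l=1}^{N_p-1}2\Big(\xi_p-\cos\frac{l\pi}{N_p}\Big). \tag{9}
$$

Here $\xi_p(E)$ is half the trace of the monodromy matrix of the infinite crystal with cell $V_{p-1}$ and period $s_p$. It is a real entire function of $E$, of order at most $1/2$.

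Suppose that $\xi_p(E)=\cos\theta$ with $0<\theta<\pi$, where $E$ may be complex. The crystal then has a non-zero solution with $\psi(x+s_p)=e^{i\theta}\psi(x)$. Multiplying its equation by $\psi^*$ and integrating over a period gives

$$
E\int|\psi|^2=\int|\psi'|^2+\int V_{p-1}|\psi|^2 .
$$

So $E$ is real, and $E>0$ if $V\ge0$.

By Floquet theory [18], $\xi_p$ passes monotonically between $1$ and $-1$ across each band, and $\xi_p'\ne0$ wherever $|\xi_p|<1$. Let $\gamma_p(E)$ be the continuous Bloch phase. It vanishes below the first band, increases by $\pi$ across each band with $\xi_p=\cos\gamma_p$, and is constant in the gaps. The zeros of level $p$ are the energies at which $N_p\gamma_p/\pi$ is an integer not divisible by $N_p$. This proves the following statement, which is classical for $n=1$ [2, 3].

**Theorem 1.** *For an SPP of any order and any unit cell, all interference zeros lie at real energies. Level $p$ contributes exactly $N_p-1$ simple zeros in each of its bands, and no others. The number of zeros of the product (9) with energy at most $E$ is*

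$$
\sum_{p=1}^n\Big(\Big\lfloor\frac{N_p\gamma_p(E)}{\pi}\Big\rfloor-\Big\lfloor\frac{\gamma_p(E)}{\pi}\Big\rfloor\Big). \tag{10}
$$

*If $V\ge0$, each of them is an energy of perfect transmission.*

### B. Recovering super periodicity from the zeros

We now return to arbitrary positions. Let $\boldsymbol\omega=(\omega_1,\dots,\omega_r)$ be a basis of the additive group generated by the $x_j$. Write $x_j=\mathbf b_j\cdot\boldsymbol\omega$ with $\mathbf b_j\in\mathbb Z^r$, and define

$$
P(u,\mathbf z)=\sum_{j=0}^{N-1}u^j\mathbf z^{\mathbf b_j},\qquad \mathbf z(k)=(e^{2ik\omega_1},\dots,e^{2ik\omega_r}).
$$

Then $F(u,k)=P(u,\mathbf z(k))$. The $\omega_i$ are rationally independent, so for real $k$ the curve $\mathbf z(k)$ is dense and equidistributed on the unit torus.

The Mahler measure $\mu(R)$ of a non-zero Laurent polynomial $R$ is the average of $\ln|R|$ over the unit torus. For integer coefficients it is non-negative, and we use two known results.

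* **(K)** If $\mu(R)=0$, then $R$ is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at monomials [16].
* **(G)** There is a constant $c_N>0$, depending only on $N$, such that every $R$ with at most $N$ terms, in any number of variables, has $\mu(R)=0$ or $\mu(R)\ge c_N$ [19, Theorem 2].

**Lemma.** *The following are equivalent.*

* *(a) The chain is an SPP.*
* *(b) $F(u,k)\neq0$ whenever $|u|=1$ and $\operatorname{Im}k>0$.*
* *(c) $\mu(P)=0$.*

If (2) holds, then $F=\prod_p\sum_{l<N_p}(u^{Q_{p-1}}e^{2iks_p})^l$ with all $s_p>0$. So (a) implies (b). The next three steps show that (b) implies (c) and that (c) implies (a).

#### 1. Calculation of the Mahler measure

Assume (b). By the argument principle, the number of roots of $F(\cdot,k)$ in $|u|<1$ is constant on the half plane $\operatorname{Im}k>0$. It is zero, because $F\to1$ uniformly on the disc as $\operatorname{Im}k\to\infty$.

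By continuity of the roots, for real $k$ all $N-1$ of them satisfy $|u|\ge1$. Their product has modulus one, so they all lie on the unit circle. By density, the same holds for $P(\cdot,\mathbf z)$ at every point of the torus. Jensen's formula in $u$ then gives $\mu(P)=0$.

#### 2. Factorisation of $F$

Assume (c). By (K), $P$ is a constant times a monomial times a product of factors $1-\zeta u^e\mathbf z^{\mathbf b}$ with $|\zeta|=1$. We may take $e\ge0$ in each factor, since $1-\zeta Y=-\zeta Y(1-\zeta^{-1}Y^{-1})$.

The term of lowest order in $u$ is the product of the constant, the monomial and the factors with $e=0$. In $P$ that term equals $1$. Hence $P$ is the product of the factors with $e>0$.

On $\mathbf z=\mathbf z(k)$ such a factor equals $1-\zeta(ue^{2ik\sigma})^e$, with $\sigma=\mathbf b\cdot\boldsymbol\omega/e$. Collecting the factors with the same $\sigma$, we obtain

$$
F(u,k)=\prod_\sigma f_\sigma\big(ue^{2ik\sigma}\big), \tag{11}
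$$

where the $\sigma$ are distinct real numbers and the $f_\sigma$ are polynomials with $f_\sigma(0)=1$.

Fix $\sigma$ and replace $u$ by $ue^{-2ik\sigma}$:

$$
\sum_ju^je^{2ik(x_j-\sigma j)}=\prod_\tau f_\tau\big(ue^{2ik(\tau-\sigma)}\big).
$$

We compare the coefficients of the lowest frequency in $k$. On the left this coefficient is a sum of distinct powers of $u$. On the right, the factors with $\tau>\sigma$ contribute their constant terms and those with $\tau<\sigma$ their leading terms. The result is $Cu^{e}f_\sigma(u)$ for some $C\ne0$ and $e\ge0$. It follows that $C=1$ and

$$
f_\sigma(u)=\sum_{a\in \mathcal A_\sigma}u^a
$$

for a finite set $\mathcal A_\sigma$ of non-negative integers containing $0$.

Putting $k=0$ in (11) gives

$$
\{0,1,\dots,N-1\}=\bigoplus_\sigma \mathcal A_\sigma. \tag{12}
$$

That is, the sums $j=\sum_\sigma a_\sigma$ with $a_\sigma\in\mathcal A_\sigma$ are distinct and fill this interval. Comparing the coefficients of $u^j$ in (11) now gives

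$$
x_j=\sum_\sigma\sigma a_\sigma . \tag{13}
$$

#### 3. Calculation of $N_p$ and $s_p$

Every decomposition (12) comes from a mixed radix number system. This is the finite form of de Bruijn's theorem [17], and we include the argument.

Let $\mathcal A$ be the set that contains $1$, and let $\mathcal B$ be the sum of the other sets. If $\mathcal B=\{0\}$, then $\mathcal A$ is the whole interval and there is a single digit. Otherwise let $h\ge2$ be the least positive element of $\mathcal B$, and put $I_q=\{qh,\dots,qh+h-1\}$.

We claim that each block $I_q$ is contained in $\mathcal A$ or disjoint from it, and that $\mathcal B\cap I_q\subset\{qh\}$. This holds for $q=0$, with $I_0\subset\mathcal A$. Assume it for all blocks before $I_q$. We may suppose $qh<N$, since otherwise $I_q$ meets neither set.

The sums $a+b$ with $a\in\mathcal A$, $b\in\mathcal B$ and $a,b<qh$ fill whole blocks. If they fill $I_q$, uniqueness shows that $I_q$ meets neither set. If they miss $I_q$, then $qh$ lies in exactly one of $\mathcal A$ and $\mathcal B$.

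* Suppose $qh\in\mathcal B$. Then $I_q=I_0+qh$ is already represented. By uniqueness it contains no element of $\mathcal A$ and no other element of $\mathcal B$.
* Suppose $qh\in\mathcal A$. Then $qh+h\in\mathcal A+\mathcal B$, so $qh+h<N$. No $qh+i$ with $0<i<h$ lies in $\mathcal B$, since $(h-i)+(qh+i)$ would represent $qh+h$ a second time. Each element of $I_q$ is therefore $a+b$ with $a\ge qh$. This forces $b=0$, so $I_q\subset\mathcal A$.

The claim follows. Thus $\mathcal A=I_0\oplus h\mathcal A'$, and the other sets consist of multiples of $h$. Removing $I_0$ and dividing by $h$ gives a decomposition of $\{0,\dots,N/h-1\}$. We put $N_1=h$ and repeat.

The process gives $N=N_1\cdots N_n$ and labels $\sigma_1,\dots,\sigma_n$ such that the components of $j=\sum_pj_pQ_{p-1}$ are

$$
a_\sigma=\sum_{p:\,\sigma_p=\sigma}j_pQ_{p-1}.
$$

Then (13) is exactly (2), with $s_p=\sigma_pQ_{p-1}$. This proves the Lemma.

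### C. Converse of the product formula

Let $V$ be integrable with $\int V\neq0$, take the cell $vV$, and suppose that the chain is not an SPP. By the Lemma, $F(u_0,\kappa_0)=0$ for some $|u_0|=1$ and $\operatorname{Im}\kappa_0>0$. Choose a closed disc $\Delta$ about $\kappa_0$, inside the upper half plane, such that $|F(u_0,\cdot)|\ge\varepsilon>0$ on its boundary.

Fix the sign of $v$. Choose $\varphi_0\neq0$, with the sign of $v\int V$, such that $e^{-2i\varphi_0}=u_0$. By (8), there is a $\delta\in(0,|\varphi_0|)$ with the following property. If $t$ is large and

$$
\Big|\frac{v}{2t}\int V-\varphi_0\Big|<\delta,\qquad \max_j\big|e^{2itx_j}-1\big|<\delta, \tag{14}
$$

then $e^{-i(N-1)\varphi}\Phi(t+\kappa)$ differs from $F(u_0,\kappa)$ by less than $\varepsilon$ on $\Delta$. Rouché's theorem then gives a zero of $\Phi$ in $t+\Delta$. Its real and imaginary parts are positive, so its energy is not real.

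The first condition in (14) holds on an interval $C_1|v|<t<C_2|v|$, with $0<C_1<C_2$. By almost periodicity, the second holds somewhere in every interval of a certain fixed length. For large $|v|$ the number of disjoint discs $t+\Delta$ obtained in this way is therefore at least proportional to $|v|$. Together with Theorem 1, this proves our main result.

**Theorem 2.** *Let $V$ be integrable with $\int V\ne0$, and place copies of $vV$ at arbitrary non-overlapping positions. Exactly one of the following holds.*

1. *The chain is an SPP, and for every real $v$ all its interference zeros lie at real energies.*
2. *The chain is not an SPP, and there is a $c>0$ such that, for all sufficiently large $|v|$, at least $c|v|$ interference zeros lie at non-real energies.*

The argument of Section III A applies to any factor $\xi-\cos\theta$ in which $\xi$ belongs to a real crystal and $\theta$ is real. For these cells, therefore, $e^{-ikL}\Phi$ is a constant times a product of such factors at all strengths only if the chain is an SPP.

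## IV. General features of scattering for a fixed cell

In this section the cell is fixed and may contain delta functions. We put $\mu_0=\mu(P(1,\cdot))$, which depends only on the positions.

### A. Mean resistance

Let $\mathcal I(f)=\int_0^1\ln|f|$ for $f$ analytic near $[0,1]$. This functional is continuous under locally uniform convergence to a limit that is not identically zero. To see this, factor out the zeros near $[0,1]$ and use the continuity of $\int_0^1\ln|x-a|\,dx$ in $a$.

The functions $F_{\mathbf z}(\kappa)=\sum_j\mathbf z^{\mathbf b_j}e^{2i\kappa x_j}$, with $\mathbf z$ on the torus, form a compact family of non-zero functions. By (7),

$$
\mathcal I(\Phi(t+\cdot))-\mathcal I(F_{\mathbf z(t)})\to0,\qquad t\to\infty .
$$

The function $\mathbf z\mapsto\mathcal I(F_{\mathbf z})$ is continuous, and its average over the torus is $\mu_0$. Moreover, $\ln|\Phi|$ is bounded above on $[1,\infty)$ and $\mathcal I(\Phi(t+\cdot))$ is bounded below. So the integrals of $\big|\ln|\Phi|\big|$ over unit intervals are bounded, and end effects are negligible when we average over $t$. Equidistribution now gives

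$$
\lim_{K\to\infty}\frac1K\int_1^K\ln|\Phi(k)|\,dk=\mu_0. \tag{15}
$$

The geometric mean of the resistance of the chain, relative to one cell, is thus $e^{2\mu_0}\ge1$. For an SPP, $P(1,\cdot)$ is a product of geometric sums in non-constant monomials, so $\mu_0=0$.

### B. Number of transmission resonances

Let $\nu(K)$ be the number of interference resonances in $[1,K]$, and put $H=\ln2/(2\ell)$. On $\operatorname{Im}k=H$ we have $|e^{2ikx_j}|\le2^{-j}$, so $|F(1,k)-1|\le1-2^{1-N}$. By (7), for a large $K_0$ and $\operatorname{Re}k\ge K_0$,

$$
|\Phi-1|\le1-2^{-N}\quad\text{on }\operatorname{Im}k=H.
$$

By (6), the same bound holds for $e^{-2ikL}\Phi$ on $\operatorname{Im}k=-H$.

Consider the rectangle $K_0\le\operatorname{Re}k\le K$, $|\operatorname{Im}k|\le H$, with vertical sides that avoid the zeros. The argument of $\Phi$ changes by $2LK+O(1)$ along the bottom and by $O(1)$ along the top.

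For the right side we use Backlund's argument [20]. The function

$$
y\mapsto\tfrac12\big[\Phi(K+iy)+\Phi(K+iy^*)^*\big]
$$

is analytic and bounded on $|y-H|\le4H$, uniformly in $K$, and is at least $2^{-N}$ at $y=H$. By Jensen's formula, $\operatorname{Re}\Phi$ has a bounded number of zeros on that side. The argument therefore changes there by $O(1)$. The left side is fixed.

It follows that the rectangle contains $LK/\pi+O(1)$ zeros, and hence

$$
\nu(K)\le \frac{LK}{\pi}+O(1). \tag{16}
$$

For an SPP all these zeros are real by Theorem 1, so equality holds.

To count the non-real zeros, we apply Littlewood's lemma [20] to the upper half of the rectangle. With the bounds on the argument just obtained, it gives

$$
2\pi\sum_{\operatorname{Im}k_i>0}\operatorname{Im}k_i=\int_{K_0}^K\ln|\Phi(t)|\,dt-\int_{K_0}^K\ln|\Phi(t+iH)|\,dt+O(1).
$$

The first integral is $\mu_0K+o(K)$ by (15). The second is $o(K)$ by (7), because $\ln F(1,t+iH)$ is a uniformly convergent series of exponentials with positive frequencies.

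Each zero contributes at most $H$ to the sum. So at least $\mu_0K/(2\pi H)-o(K)$ zeros lie above the real axis. The reversed chain has the same $\ell$ and the same $|\Phi|$ on the real axis. By (6), the same lower bound therefore holds below the axis. Subtracting both from the total gives

$$
\nu(K)\le\Big(L-\frac{2\ell\mu_0}{\ln2}\Big)\frac K\pi+o(K). \tag{17}
$$

### C. Generic spacings

We call the spacings *generic* if every integer relation $\sum_j e_j\ell_j=0$ satisfies $\sum_j e_j=0$. Repeated spacings are allowed. The condition holds if the distinct values among the $\ell_j$ are rationally independent. It also holds for $\ell_j=g_j+d$, with any prescribed gaps $g_j$, for all but countably many cell widths $d$.

For generic spacings, $\chi(\sum_j e_j\ell_j)=\sum_j e_j$ is a well defined homomorphism to $\mathbb Z$, and $\chi(x_j)=j$. Hence

$$
P(u,\mathbf z)=P\big(1,u^{\chi(\omega_1)}z_1,\dots,u^{\chi(\omega_r)}z_r\big).
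$$

Rotation invariance of the torus gives $\mu(P)=\mu_0$. By the Lemma and (G), a generic chain is either an SPP or has $\mu_0\ge c_N$. With (15)–(17) we obtain the following.

**Theorem 3.** *Fix any unit cell. Every chain satisfies $\nu(K)\le LK/\pi+O(1)$, and its geometric mean resistance relative to one cell is at least $1$. Every SPP attains both bounds. If the spacings are generic and the chain is not an SPP, then the relative mean resistance is at least $e^{2c_N}$, and*

$$
\limsup_{K\to\infty}\frac{\pi\nu(K)}{K}\le L-\frac{2c_N}{\ln2}\,\ell .
$$

*The constant $c_N>0$ depends only on the number of cells.*

## V. Special cases

### A. Delta and rectangular barriers

For the cell $v\delta(x)$ and for a rectangular barrier of height $v$ and width $d$, both with $v>0$, we have respectively

$$
|m_{12}|^2=\frac{v^2}{4E},\qquad |m_{12}|^2=\frac{v^2}{4E}\,\frac{\sin^2k'd}{k'^2},\qquad k'=\sqrt{E-v}.
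$$

For an SPP built from either cell, (5) and (9) give $T^{-1}-1=g(E)^2/E$, where $g$ is real and entire of order at most $1/2$. Its zeros $E_1\le E_2\le\cdots$ are the interference resonances and, for the rectangle, the energies $v+(l\pi/d)^2$ with $l\ge1$. All of them are positive by Theorem 1. Hadamard's theorem gives

$$
T(E)=\Big[1+\frac{g(0)^2}{E}\prod_i\Big(1-\frac E{E_i}\Big)^2\Big]^{-1}. \tag{18}
$$

For $0<E<E_1$ this function is increasing. For $E>E_1$, away from the zeros,

$$
\frac{d^2}{dE^2}\ln\big(T^{-1}-1\big)=\frac1{E^2}-\sum_i\frac2{(E-E_i)^2}<0,
$$

because the term $i=1$ already exceeds $1/E^2$. So $T$ has exactly one stationary point between consecutive distinct resonances, and that point is a minimum. **Every local maximum of $T$ therefore equals one**, at every order of super periodicity.

Theorem 2 applies to rectangular barriers at any positions. For delta barriers Theorem 3 applies. Adding the same length $a$ to every spacing changes $s_p$ to $s_p+Q_{p-1}a$ in (2), so it neither creates nor destroys super periodicity. It also makes the spacings generic for all but countably many $a$. Hence a delta chain is an SPP if and only if all these stretched chains attain the bound (16).

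### B. Cantor potentials

The standard Cantor, general Cantor and Smith–Volterra–Cantor potentials of stage $G$ are rectangular SPPs with $n=G$ and $N_p=2$ [4, 5]. All their transmission peaks are therefore perfect. The same holds for the polyadic barriers of [6] and the repulsive combs of [7].

For $N_p=2$, the zeros of level $p$ are the eigenvalues of the problem with $\psi(x+s_p)=i\psi(x)$. Without a potential these are $((l-\frac12)\pi/s_p)^2$, $l\ge1$. By the min–max principle, a potential between $0$ and $v$ raises each of them by between $0$ and $v$.

Let $\Lambda=d+\sum_ps_p$ be the total width. Adding the resonances of a single barrier, we find that the number $\mathcal N(E)$ of all resonances up to $E\ge v$ satisfies

$$
\frac{\Lambda\sqrt{E-v}}{\pi}-\frac G2-1\le\mathcal N(E)\le\frac{\Lambda\sqrt E}{\pi}+\frac G2 . \tag{19}
$$

The error is linear in $G$, although there are $2^G$ barriers.

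### C. An exceptional chain

Genericity cannot be removed from Theorem 3. Take the positions $0,2,3,4,6$. This chain is not an SPP, since $N=5$ is prime and the spacings are unequal. With $y=e^{2ik}$,

$$
F(1,k)=1+y^2+y^3+y^4+y^6=(1+y+y^2+y^3+y^4)(1-y+y^2).
$$

This cyclotomic product, noted in [19], has six simple real zeros in each period $\pi$ of $k$. The spacings are symmetric, so $e^{-ikL}\Phi$ is real on the real axis by (6). By (7) it changes sign near each of these zeros for large $k$. Hence $\nu(K)=6K/\pi+O(1)$ for every fixed cell.

Theorem 2 nevertheless distinguishes this chain from an SPP. For rectangular barriers of large height $v$ it has at least $cv$ zeros at non-real energies, located at wave numbers of order $v$.

## VI. Results and discussions

The product formula of Hasan and Mandal makes super periodicity sufficient for all interference zeros to be real. We have shown that it is also necessary, in two settings:

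* for arbitrary positions, when the cell is integrable with non-zero integral and its strength is varied;
* for any fixed cell, when the spacings are generic.

Mirror symmetry is not enough. For example, the spacings $(a,b,b,a)$ with $a/b$ irrational lose a positive fraction of their resonances.

For SPPs themselves, (10) counts the resonances at every order. For delta and rectangular barriers, (18) shows that the resonances determine the whole transmission curve up to one constant, and that the curve has no imperfect peak.

Our theorems leave one case open. The limit (8) is not available for delta cells, and it produces no phase when $\int V=0$. For such cells we have not excluded a non-generic chain, other than an SPP, whose interference zeros are real at every strength.
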